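\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\DeclareMathOperator{\res}{res}

\title[Deformed elliptic van Diejen systems]
{Commuting difference operators\\ for deformed elliptic van Diejen systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the elliptic van Diejen operator, with all nine couplings,
remains completely integrable for generic parameters when it is deformed
to two or three species of particles.
\end{abstract}

\maketitle

\section{Introduction}

We write $\ex(w)=\exp(2\pi\sqrt{-1}\,w)$, $p=\ex(\tau/2)$ with $|p|<1$, and
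$\Omega=\Z+\Z\tau$. Jacobi's theta functions are normalized as
\begin{align*}
[w]=[w]_1&=2\sin\pi w\prod_{j\ge1}(1-p^{2j}\ex(w))(1-p^{2j}\ex(-w)),
&[w]_2&=[w+\tfrac12]_1,\\
[w]_4&=\prod_{j\ge1}(1-p^{2j-1}\ex(w))(1-p^{2j-1}\ex(-w)),
&[w]_3&=[w+\tfrac12]_4,
\end{align*}
and $[v\pm w]_r$ means $[v+w]_r[v-w]_r$. Our parameters are $p$ and
\[
u=(\ep_1,\ep_2,\ep_3;b_1,\ldots,b_8),\qquad \ep_1+\ep_2+\ep_3=0.
\]
``Generic'' means outside a countable union of proper analytic subsets.

Let $n=(n_1,n_2,n_3)$ and $N=n_1+n_2+n_3$. Among the variables
$x=(x_1,\ldots,x_N)$, the first $n_1$ are of species $1$, the next $n_2$ of
species $2$, and the last $n_3$ of species $3$. If $x_i$ is of species $a$,
we put $\delta_i=\ep_a$, and let $\delta_i'$ be the difference of the other
two $\ep$'s. Let $T_i$ be the shift $x_i\mapsto x_i+\delta_i$, let
$z_i=x_i+\delta_i/2$, and put
\[
\kappa_{ij}=\begin{cases}
\delta_i&\text{if $x_i,x_j$ are of different species},\\
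\ep_2&\text{if both are of species $1$},\\
\ep_1&\text{if both are of species $2$, or both of species $3$}.
\end{cases}
\]
We study the difference operator
\begin{equation}\label{H}
H=\sum_{i=1}^N\bigl(A_i(x)T_i+A_i(-x)T_i^{-1}\bigr)+V(x),
\end{equation}
where
\begin{align*}
A_i(x)&=\frac{\prod_{s=1}^4[z_i+b_s]_1[z_i+b_{s+4}]_4}{[\delta_i][2x_i][2z_i]}
\prod_{j\ne i}\frac{[z_i-\delta_j/2-\kappa_{ij}\pm x_j]}{[z_i-\delta_j/2\pm x_j]},\\
V(x)&=-\sum_{r=1}^4\frac{\prod_{s=1}^4[b_s]_r[b_{s+4}]_{5-r}}{2[\ep_1][\ep_2][\ep_3]}
\prod_{j=1}^N\frac{[x_j\pm\delta_j'/2]_r}{[x_j\pm\delta_j/2]_r}.
\end{align*}
It is invariant under the group $W$ generated by the sign changes and the
permutations within each species. With $e_i$ the unit vectors, one has
$A_i(x+\tau e_i)=\chi_iA_i(x)$, where $\chi_i$ is the exponential of a linear
form in $u$. A finite sum $L=\sum_{\mu\in\Z^N}L_\mu(x)T^\mu$ with meromorphic
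coefficients will be called an \emph{integral} of $H$ if
{\sl it is $W$-invariant, commutes with $H$, and satisfies}
\begin{equation}\label{qp}
L_\mu(x+e_i)=L_\mu(x),\qquad L_\mu(x+\tau e_i)=\chi_i^{\mu_i}L_\mu(x).
\end{equation}
Its \emph{order} is the largest value of $|\mu|=\sum_i|\mu_i|$ with
$L_\mu\neq0$. The integrals form an algebra containing $H$.

The aim of this paper is to show that $H$ has $N$ algebraically independent
commuting integrals. For one species, $H$ is the elliptic operator of type
$BC$ of van Diejen \cite{vD1}, and this is a theorem of Komori and Hikami
\cite{KH}. The problem for several species belongs to a line of work on
operators of row type. Kajihara and Noumi \cite{KN} found their raising
operators by evaluating Macdonald's operator, with $q$ and $t$ interchanged,
on strings of variables in geometric progression. Elliptic operators of row
type were introduced by Noumi and Sano \cite{NS}. Halln\"as, Langmann, Noumi
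and Rosengren \cite{HLNR} combined them with Ruijsenaars' operators into an
explicit commuting family for two species, which settled the elliptic problem
of type $A$. For type $BC$, the elliptic operator with two species was
introduced, in a different normalization, by Atai \cite{A}, who proved its
kernel identities. The trigonometric deformed systems are integrable by work of
Sergeev and Veselov \cite{SV} and of Feigin and Silantyev \cite{FS}. To our
knowledge the elliptic case of type $BC$ has remained open. A rational
Calogero system with three species appears in Gaiotto and Rap\v{c}\'ak
\cite{GR}; the operator \eqref{H} with three species seems to be new.

\medskip
We first state the existence theorem. A \emph{denominator} is a finite product
$\Theta$ of factors $[2x_i+c]$, $[x_i+x_j+c]$, $[x_i-x_j+c]$ with $i\ne j$ and
$c\in\Q\ep_1+\Q\ep_2$. A \emph{family of integrals} is an integral whose
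coefficients have the form
\[
F_\mu(x;u,p)\big/\bigl(d(u,p)\,\Theta\bigr),\qquad d(u,0)\not\equiv0,
\]
with $F_\mu$ and $d$ holomorphic for all $x$, $u$ and $|p|<1$. At $p=0$ these
coefficients are rational in $X_i=\ex(x_i)$, and we expand them in
\[
Y_i=X_i/X_{i+1}\quad(i<N),\qquad Y_N=X_N.
\]
The constant terms of $A_i(x)$ and $A_i(-x)$ are $\rho_i/[\delta_i]$ and
$\rho_i^{-1}/[\delta_i]$, where
\[
\rho_i=-\ex\Bigl(-\tfrac12(b_1+b_2+b_3+b_4+\delta_i)+\sum_{j>i}\kappa_{ij}\Bigr).
\]
The \emph{symbol} $\sigma(L)$ is the constant term of $L|_{p=0}$, regarded as
a Laurent polynomial in $s_i=\rho_iT_i$. In terms of the deformed power sums
\[
\pi_m=\sum_{i=1}^N\frac{s_i^m+s_i^{-m}}{2\sin\pi m\delta_i},
\]
the symbol $h=\sigma(H)$ is $\pi_1$ plus a constant.

\begin{thm}\label{exist}
For every $n$ and every $m\ge1$, there is a family of integrals $H_m$ of
order $m$ with $\sigma(H_m)=\pi_m$.
\end{thm}

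We take $H_1$ to be $H$ minus a constant.

\begin{thm}\label{comm}
Any two families of integrals commute. For generic $(u,p)$ the operators
$H_1,\ldots,H_N$ are algebraically independent. Thus $H$ is completely
integrable.
\end{thm}

The terms of highest degree give the corresponding result of type $A$. It
extends the integrability theorem of \cite{HLNR} to three species.

\begin{thm}\label{typeA}
For generic $(\ep_1,\ep_2,p)$ the operator
\[
R=\sum_{i=1}^N\frac1{[\delta_i]}\prod_{j\ne i}
\frac{[z_i-z_j-\kappa_{ij}]}{[z_i-z_j]}\,T_i
\]
is one of $N$ algebraically independent commuting difference operators.
\end{thm}

The proof starts from the fact that, when $\ep_1=k\ep_2$, a string of $k$
particles of species $1$ behaves as one particle of species $2$. This device
is taken from the trigonometric theory \cite{FS}. The difficulty is to pass
from integers $k$ to arbitrary parameters without a formula for the higher
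integrals. We do this by showing that commutation with $H$ alone bounds the
poles of an integral, uniformly in $k$. The coefficients of $H_m$ then solve a
finite linear system. We do not obtain a closed formula for them.

\medskip
Section 2 recalls the case of one species and sets up the linear system.
In Section 3 we study symbols and deduce Theorems \ref{comm} and \ref{typeA}
from Theorem \ref{exist}. Poles are bounded in Section 4, and strings are
treated in Section 5. Theorem \ref{exist} is proved in Section 6.

\section{van Diejen operators}

At $p=0$, a \emph{trigonometric integral} is a $W$-invariant operator commuting
with $H$ whose coefficients are Laurent polynomials in $X$ divided by products
of binomials $1-cX_i^2$, $1-cX_iX_j$, $1-cX_i/X_j$. For one species, $H|_{p=0}$
is Koornwinder's operator, up to an additive and a multiplicative constant.
The following known facts are the only ones that we use.

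\begin{thm}\label{known}
Let $n=(N,0,0)$.
\newline
$(a)$ {\rm(\cite{KH}; see also \cite{R})} For generic $(u,p)$ there are
algebraically independent commuting integrals $D_1,\ldots,D_N$, with $D_r$
of order $r$.
\newline
$(b)$ {\rm(\cite{vD2})} For generic $u$, the polynomial $\pi_m$ is the symbol
of a trigonometric integral of order $m$.
\end{thm}

Now let $n$ be arbitrary, and fix $m$ and a denominator $\Theta$. We enlarge
$\Theta$ by multiplying it by $\prod_i[2x_i]$, taking the product of the images
under all sign changes, and squaring. Then it is $1$-periodic in each variable,
and
\[
\Theta(x+\tau e_i)=(pX_i)^{-B_i}\Theta(x)
\]
with positive even integers $B_i$. By Fourier expansion, the operators of order
$\le m$ which satisfy \eqref{qp} and have all $\Theta L_\mu$ entire have the basis
\begin{equation}\label{basis}
\frac1\Theta\prod_{i=1}^N\Bigl(\sum_{j\in\Z}\chi_i^{-\mu_ij}\,
p^{\,j(2r_i+B_ij)}X_i^{r_i+B_ij}\Bigr)T^\mu
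\qquad\Bigl(|\mu|\le m,\ -\frac{B_i}2<r_i\le\frac{B_i}2\Bigr).
\end{equation}
The numerators are holomorphic in $(u,p)$ and remain linearly independent at
$p=0$.

Clear the denominators in the conditions $[H,L]=0$ and $wL=Lw$ $(w\in W)$, and
take Taylor coefficients in $x$. This gives linear equations for the finitely
many coordinates of $L$ in the basis \eqref{basis}, with coefficients
holomorphic in $(u,p)$. We denote the space of solutions by $K(u,p)$. Its
elements are integrals if $p\ne0$, and trigonometric integrals if $p=0$. Its
dimension is upper semicontinuous, and the spaces $K(u,p)$ form a holomorphic
vector bundle on any open set where the dimension is constant.

\section{Symbols and uniqueness of integrals}

In this section we assume $\ep_1,\ep_2,\ep_3\notin\Q$, and put
$q_i=\ex(\delta_i)$. Let $Q_+$ be the set of $\beta\in\Z^N$ for which $X^\beta$
is a monomial in $Y_1,\ldots,Y_N$ with nonnegative exponents. A trigonometric
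integral has an expansion $L=\sum_\beta X^\beta L^{(\beta)}(s)$, supported on
finitely many translates of $Q_+$. The expansion of $H|_{p=0}$ is supported on
$Q_+$, and the equation $[H,L]=0$ reads
\begin{equation}\label{rec}
\sum_{\beta'+\beta''=\beta}\Bigl(H^{(\beta')}(q^{\beta''}s)L^{(\beta'')}(s)
-L^{(\beta'')}(q^{\beta'}s)H^{(\beta')}(s)\Bigr)=0.
\end{equation}
If $\beta$ is minimal in the support of $L$ for the partial order defined by
$Q_+$, this gives $h(q^\beta s)=h(s)$, and so $\beta=0$. Hence $L$ is a power
series in $Y$, and $\sigma$ is an injective algebra homomorphism on
trigonometric integrals.

Let $P_r(m)$ be the number of partitions of size $\le m$ with at most $r$ parts.

\begin{prop}\label{upper}
If $n_1=N$ or $n_1>m$, the trigonometric integrals of order $\le m$ form a
space of dimension at most $P_{n_1}(m)$.
\end{prop}

\begin{proof}
Order the exponents $\mu$ first by $\sum_i\mu_i$ and then lexicographically.
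Let $L\ne0$ have order $d\le m$, and let $\mu$ be the largest exponent with
$L_\mu\ne0$. By $W$-invariance, all $\mu_i\ge0$, $|\mu|=d$ and
$\mu_1\ge\cdots\ge\mu_{n_1}$.

We claim that $s^\mu$ occurs in $\sigma(L)$. Take a minimal $\beta$ such that
$s^\mu$ occurs in $L^{(\beta)}$. Suppose $\beta\ne0$, and let $Y_i$ be the first
variable dividing $X^\beta$, so that $\beta_1=\cdots=\beta_{i-1}=0\ne\beta_i$.
Each nonconstant monomial in $A_j(x)$ or $A_j(-x)$ is divisible by one of
$Y_1,\ldots,Y_j$. So the $H^{(\beta')}$ with $\beta'\ne0$ in \eqref{rec} do not
involve $s_1,\ldots,s_{i-1}$. Consequently $s^{\mu+e_i}$ occurs in the term
$(h(q^\beta s)-h(s))L^{(\beta)}$ and in no other. This contradiction proves the
claim.

Since $\sigma$ is injective, it remains to show that $\mu_j=0$ for $j>n_1$ when
$n_1>m$. Let $f$ be the part of degree $d$ of $\sigma(L)$; it is a polynomial.
Put $j=i+1$ and $\beta=e_i-e_j$. The part of degree $d+1$ of \eqref{rec} shows
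that $q_i^{1/2}s_i-q_j^{-1/2}s_j$ divides
\[
\bigl(f(q^\beta s)-f(s)\bigr)\Bigl(\frac{1-\ex(-\kappa_{ij})}{[\delta_i]}s_i
+\frac{1-\ex(\kappa_{ji})}{[\delta_j]}s_j\Bigr).
\]
At $s_i=q_i^{-1/2}$, $s_j=q_j^{1/2}$, the second factor is a nonzero multiple of
$1-q_iq_j$ if the species differ, and of $1-q_i\ex(\kappa_{ij})$ if they agree.
Neither vanishes. Therefore, in the variables $s_i$ and $s_{i+1}$,
\begin{equation}\label{super}
f(\ldots,q_i^{1/2}w,q_{i+1}^{-1/2}w,\ldots)
=f(\ldots,q_i^{-1/2}w,q_{i+1}^{1/2}w,\ldots).
\end{equation}
Let $g(s_{n_1},\ldots,s_N)$ be the coefficient of $\prod_{i<n_1}s_i^{\mu_i}$ in
$f$. As $n_1>m$, we have $\mu_{n_1}=0$, so $g$ does not depend on $s_{n_1}$.
Applying \eqref{super} for $i=n_1,\ldots,N-1$ in turn, we see that $g$ is
constant.
\end{proof}

The next lemma will give the symbol of a specialized operator. Divide
$\{1,\ldots,N\}$ into intervals, called blocks, so that every block with more
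than one element consists of particles of species $1$. Let $L'$ be obtained
from $L$ by setting $Y_i=0$ whenever $i$ is the last element of a block.

\begin{lem}\label{block}
Suppose that $\ex(\ep_1)$ and $\ex(\ep_2)$ are algebraically independent. If
$L$ is a trigonometric integral and $t_i$ depends only on the block of $i$, then
\begin{equation}\label{bsum}
\sum_\mu L'_\mu(x)\,t^\mu=\sigma(L)(\rho_1t_1,\ldots,\rho_Nt_N).
\end{equation}
\end{lem}

\begin{proof}
Regard the $t_i$ as indeterminates, one for each block. Let $T_i$ act on power
series in the remaining $Y$'s as $t_i$ times the shift. For a block $B$, the sum
\[
\sum_{i\in B}\prod_{j\in B\setminus\{i\}}\frac{[x_i-x_j-\ep_2]}{[x_i-x_j]}
\]
is bounded and has no poles, so it is constant. Hence $1$ is an eigenfunction
of $H'$. The operator $H'$ is triangular, with diagonal entries
$h(q^\beta\rho t)$. Within a block $\rho_i/\rho_{i+1}=\ex(\ep_2)$, so
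$\sum_{i\in B}\rho_i(q_i^{\beta_i}-1)\ne0$ unless $\beta$ vanishes on $B$.
Thus the entry at $\beta=0$ differs from all the others. Since $L'$ commutes
with $H'$, the series $L'1$ equals its constant term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comm}, given Theorem \ref{exist}]
Fix a generic $u$. Let $\mathcal A$ be the algebra of series
$\sum_\beta X^\beta f_\beta(s)$ with $f_\beta\in\C(s)$, supported on finitely
many translates of $Q_+$. Families of integrals expand into elements of
$\mathcal A[[p]]$. The map $[h,\,\cdot\,]$ kills $\C(s)$ and is bijective on
the series with $f_0=0$. So there is an invertible $U\in\mathcal A[[p]]$ with
$U^{-1}HU\in\C(s)[[p]]$. Indeed, one first removes the terms with $\beta\ne0$
from $H|_{p=0}$, by induction on the degree in $Y$. One then removes them from
the coefficients of $p,p^2,\ldots$ by conjugating with elements $1+p^ja$.

Let $L$ commute with $H$. If $U^{-1}LU$ had terms with $\beta\ne0$, those of
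lowest degree in $p$ would commute with $h$, which is impossible. Hence
$U^{-1}LU$ lies in the commutative ring $\C(s)[[p]]$.

The leading forms of $\pi_1,\ldots,\pi_N$ have Jacobian
$\det\bigl(ms_i^{m-1}/(2\sin\pi m\delta_i)\bigr)_{m,i}$. This is nonzero, because
different permutations contribute different monomials. So the monomials in
$H_1,\ldots,H_N$ are linearly independent at $p=0$, and hence for generic
$(u,p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typeA}, given Theorem \ref{exist}]
Let $H_m^+$ be the sum of the terms of $H_m$ with $\sum_i\mu_i=m$. These
operators commute, and the same Jacobian shows that $H_1^+,\ldots,H_N^+$ are
algebraically independent. Write $R=\sum_iR_i(x)T_i$ and $C_i=A_i/R_i$. The
operators $C_iT_i$ commute with each other. For two particles of the same
species this is clear, since the factors linking them in $C_i$ and in $C_j$ are
the same function of $x_i+x_j$. For different species, the linking factors in
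$C_iT_iC_jT_j$ have the symmetric product
\[
\frac{[x_i+x_j-(\delta_i+\delta_j)/2]}{[x_i+x_j+(\delta_i+\delta_j)/2]}.
\]
So $C_iT_i\mapsto T_i$ defines an automorphism of the algebra of difference
operators, and it takes $H_1^+$ to $R$.
\end{proof}

\section{Poles and zeros of the coefficients}

In this section $p\ne0$, and we assume that there is $\eta\notin\Q\Omega$ with
the following properties.
\begin{enumerate}
\item[(i)] Each $\delta_i$ is a nonzero integer multiple of $\eta$.
\item[(ii)] If $x_i,x_j$ are of the same species, then either $\kappa_{ij}$ is a
positive integer multiple of $\delta_i$, or
$2\kappa_{ij}\notin\Z\delta_i+\Omega$.
\item[(iii)] $b_s+b_{s'}\notin\Q\eta+\Q\Omega$ for all $s,s'$, equal or not.
\end{enumerate}
For a positive integer $J$ put
\[
\Theta_J=\prod_i\prod_{\substack{c\in\Z\\|c|\le J}}[2x_i+c\delta_i]\;
\prod_{i<j}\prod_{\substack{c,c'\in\frac12+\Z\\|c|,|c'|\le J}}
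[x_i+c\delta_i+c'\delta_j\pm x_j].
\]

\begin{prop}\label{poles}
There are $J$ and $M$, depending only on $m$, such that $\Theta_J^ML_\mu$ is
entire for every integral $L$ of order $\le m$ and every $\mu$.
\end{prop}

\begin{proof}
Write $\delta\nu=(\delta_1\nu_1,\ldots,\delta_N\nu_N)$. For
$\nu,\nu'\in\Z^N$ put $\sL(\nu,\nu')=L_{\nu'-\nu}(x+\delta\nu)$, and define the
matrix $\sH$ from $H$ in the same way. Let $e$ be one of the vectors $\pm e_i$.
The $(\nu+e,\nu')$ entry of $\sH\sL=\sL\sH$ is
\begin{multline}\label{step}
\sH(\nu+e,\nu)\,\sL(\nu,\nu')
=\sum_{e'}\sL(\nu+e,\nu'+e')\,\sH(\nu'+e',\nu')\\
-\sum_{e'\ne e}\sH(\nu+e,\nu+e-e')\,\sL(\nu+e-e',\nu'),
\end{multline}
where $e'$ runs over $0$ and the $\pm e_j$.

Fix an irreducible divisor $D$ on $(\C/\Omega)^N$, and let $v$ be the order of
vanishing along $D$. Call $\nu$ \emph{singular} if $\Theta_1(x+\delta\nu)$
vanishes on $D$. The entries in row $\nu$ of $\sH$ have $v\ge-1$, and they have
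$v\ge0$ if $\nu$ is not singular. Also $v(\sH(\nu,\nu\pm e_i))\le8$.

If $\nu$ is not singular, an entry $\sH(\nu,\nu\pm e_i)$ can vanish on $D$ for
only two reasons. One is a factor containing some $b_s$. The other is a pair of
the same species: if $\alpha$ is one of the forms $\pm x_i\pm x_j$, the
coefficient of a step that adds $\delta_i$ to $\alpha$ vanishes at
$\alpha=\kappa_{ij}$.

We choose a nonzero linear form $\phi:\Z^N\to\Z$ which vanishes on the
stabilizer of $D$, and let $e$ maximize $\phi$ among the $\pm e_i$. We claim
that this can be done so that
\begin{enumerate}
\item[(A)] $\phi(\nu)\le\phi(e)$ for every singular $\nu$;
\item[(B)] $v(\sH(\nu+e,\nu))=0$ if $\phi(\nu)\ge0$ and $\nu+e$ is not singular.
\end{enumerate}
There are three cases.

Suppose that some $\nu$ is singular. Then $D=\{\alpha(x)=r\eta+\omega\}$, where
$r\in\frac12\Z$, and either $\alpha=\pm x_i$ and $2\omega\in\Omega$, or
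$\alpha=\pm x_i\pm x_j$ and $\omega=0$. Choose the sign of $\alpha$ so that
$r\ge0$, and put $\phi(\nu)=\alpha(\delta\nu)/\eta$. A singular $\nu$ satisfies
$|r+\phi(\nu)|\le\phi(e)$, which gives (A). By (ii) and (iii), (B) can fail only
if $\alpha$ belongs to a pair of the same species with
$\kappa_{ij}=k\delta_i$, $k>0$. In that case the coefficient of the step $-e$
vanishes only at $\alpha=-k\phi(e)\eta$, whereas $r+\phi(\nu+e)>0$.

Suppose that no $\nu$ is singular, but some $\sH(\nu,\nu\pm e_i)$ vanishes on
$D$. Again $D$ is a level set of a form $\alpha$ as above. By (ii) and (iii), all
the vanishing entries belong to steps which change $\alpha$ by the same amount.
Take $\phi(\nu)=\pm\alpha(\delta\nu)/\eta$, with the sign for which these steps
increase $\phi$.

In the remaining case (A) and (B) hold for any $\phi$. By (i), the shifts from a
subgroup of finite index in $\Z^N$ are Zariski dense in $(\C/\Omega)^N$. So the
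stabilizer of $D$ has infinite index, and $\phi$ exists.

Now let $L_\mu\ne0$. Starting from $(\nu_0,\nu_0')=(0,\mu)$, define
$(\nu_{j+1},\nu'_{j+1})$ as the index of $\sL$ in a term of smallest $v$ on the
right-hand side of \eqref{step} for $(\nu_j,\nu'_j)$. All
$\sL(\nu_j,\nu'_j)$ are nonzero, so $|\nu_j-\nu'_j|\le m$. A term from the first
sum raises $\phi(\nu_j)$ by $\phi(e)$. A term from the second sum does not lower
$\phi(\nu_j)$, and raises $\langle\nu_j-\nu'_j,e\rangle$ by at least $1$. The
latter can happen at most $2m$ times in a row. Hence
\[
\phi(\nu_j)\ge\lfloor j/(2m+1)\rfloor\,\phi(e).
\]

By (B), the number $v_j=v(\sL(\nu_j,\nu'_j))$ satisfies $v_{j+1}\le v_j$ unless
there is a singular point within distance $m+1$ of $\nu_j$. In any case
$v_{j+1}\le v_j+9$. By (A), an increase is possible only for
$j<j_0=(m+3)(2m+1)$.

The coefficients of $L$ have finitely many polar divisors. So $\sL(\nu,\nu')$
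has a pole on $D$ only for $\nu$ in finitely many cosets of the stabilizer, and
therefore $v_j\ge0$ for large $j$. It follows that $v(L_\mu)\ge-9j_0$. Moreover
$v(L_\mu)\ge0$ unless some $\nu$ with $|\nu|\le2j_0+m+1$ is singular. We can
take $M=9j_0$ and $J=4j_0+2m+3$.
\end{proof}

\begin{lem}\label{zeros}
Let $x_i,x_j$ be of the same species, with
$2\kappa_{ij}\notin\Z\delta_i+\Omega$, and let $r\ge0$ be an integer. If $L$ is
an integral and $\mu_i-\mu_j>r$, then $L_\mu$ vanishes on the divisor
$x_i-x_j=\kappa_{ij}-r\delta_i$.
\end{lem}

\begin{proof}
Let $D=\{x_i-x_j=\kappa_{ij}\}$ and $\phi(\nu)=\nu_i-\nu_j$. By Proposition
\ref{poles}, all entries of $\sH$ and $\sL$ are regular along $D$, and we
restrict them to $D$. Call $(\nu,\nu')$ \emph{crossing} if
$\phi(\nu)\le0<\phi(\nu')$. The crossing entries of $\sH$ vanish, and we must
show that those of $\sL$ do.

Otherwise put $e=-e_i$. Among the nonzero crossing entries of $\sL$, choose one
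with $\phi(\nu)$ minimal, and then with $\langle\nu-\nu',e\rangle$ maximal. This
is possible because $|\nu-\nu'|$ is bounded. In each term of the first sum in
\eqref{step} one of the two factors is crossing, and it vanishes. The second sum
vanishes by our choice. But $\sH(\nu-e_i,\nu)\ne0$ on $D$, because
$\phi(\nu-e_i)<0$. This is a contradiction.
\end{proof}

\section{Specialization to strings}

Fix $n=(n_1,n_2,n_3)$ and an integer $k\ge3$, and suppose that
\begin{equation}\label{reso}
\ep_1=k\ep_2,\qquad\ep_3=-(k+1)\ep_2.
\end{equation}
Let $\widetilde H$ be the operator \eqref{H} for
$\widetilde n=(n_1+kn_2,0,n_3)$. Divide its last $kn_2$ variables of species $1$
into $n_2$ blocks of length $k$, one for each variable $y$ of species $2$ of
$H$. We specialize the block $(\xi_1,\ldots,\xi_k)$ belonging to $y$ to the
string
\begin{equation}\label{string}
\xi_a=y+\bigl(a-\tfrac{k+1}2\bigr)\ep_2\qquad(a=1,\ldots,k).
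\end{equation}

Assume that $1,\tau,\ep_2,b_1,\ldots,b_8$ are linearly independent over $\Q$.
Then (i)--(iii) hold for both $H$ and $\widetilde H$, with $\eta=\ep_2$. Let $L$
be an integral of $\widetilde H$. No difference $\xi_a-\xi_{a'}$ with $a\ne a'$
lies in $\Z\ep_1+\Omega$. So, by Proposition \ref{poles}, the coefficients of $L$
and all their shifts are regular at a general point of the locus \eqref{string}.

On this locus $\xi_{a+1}-\xi_a=\ep_2$ and $\xi_1-\xi_k=\ep_2-\ep_1$. By Lemma
\ref{zeros}, $L_\mu$ vanishes there unless the components of $\mu$ in each block
satisfy
\begin{equation}\label{adm}
\mu_1\ge\mu_2\ge\cdots\ge\mu_k\ge\mu_1-1.
\end{equation}
For each $r\in\Z$ there is exactly one such sequence with sum $r$. It has
$\sum_a|\mu_a|=|r|$, and it moves the string at $y$ to a cyclic permutation of
the string at $y+r\ep_2$.

Define $\res L$ by specializing the coefficients of $L$ and replacing each shift
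\eqref{adm} by $T_y^r$. Since integrals are symmetric in each block, $\res$ is
an algebra homomorphism. It does not increase the order. Finally put
\[
g(w)=\prod_{a=1}^{k-1}\bigl[w+(a-\tfrac k2)\ep_2\bigr],\qquad
G=\prod_{y,\,x_j}g(x_j+y)g(x_j-y),
\]
where $y$ runs over the variables of species $2$ and $x_j$ over those of
species $3$, and set $\overline L=G^{-1}(\res L)\,G$.

\begin{prop}\label{spec}
The map $L\mapsto\overline L$ takes $\widetilde H$ to $H$, and integrals of
$\widetilde H$ of order $\le m$ to integrals of $H$ of order $\le m$.
\end{prop}

\begin{proof}
By \eqref{reso}, the following products telescope:
\begin{align}
\prod_{a=1}^k\frac{[z-\ep_1/2-\ep_2\pm\xi_a]}{[z-\ep_1/2\pm\xi_a]}
&=\frac{[z-\ep_2/2-\ep_1\pm y]}{[z-\ep_2/2\pm y]},\label{tel}\\
\prod_{a=1}^k\frac{[\xi_a\pm(\ep_2+\ep_1/2)]_r}{[\xi_a\pm\ep_1/2]_r}
&=\frac{[y\pm(\ep_1+\ep_2/2)]_r}{[y\pm\ep_2/2]_r}.\notag
\end{align}
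The second identity matches the potentials. In a block only $\xi_1$ has a
nonzero forward coefficient, and $\xi_1+\ep_1/2=y+\ep_2/2$. The other members of
the block contribute to it the factor
\[
\prod_{a=2}^k\frac{[\xi_1-\ep_2\pm\xi_a]}{[\xi_1\pm\xi_a]}
=\frac{[\ep_1][2\xi_1]}{[\ep_2][2y]}.
\]
Together with \eqref{tel}, this matches all factors of the $A_i$, except those
linking a string $y$ with a variable $x_j$ of species $3$.

In the coefficient of $T_j$, each of $w=x_j+y$ and $w=x_j-y$ contributes
\[
\prod_{a=1}^k\frac{[w+(a-\frac k2)\ep_2]}{[w+(a-\frac k2)\ep_2+\ep_3]}
=\frac{g(w)}{g(w+\ep_3)}\cdot
\frac{[w-(\ep_2+\ep_3)/2]}{[w+(\ep_3-\ep_2)/2]}.
\]
In the coefficient of $T_y$, each of $w=y+x_j$ and $w=y-x_j$ contributes
\[
\frac{[w+(1-\frac k2)\ep_2]}{[w+(\ep_2-\ep_3)/2]}
=\frac{g(w)}{g(w+\ep_2)}\cdot
\frac{[w-(\ep_2+\ep_3)/2]}{[w+(\ep_2-\ep_3)/2]}.
\]
The last fractions are the factors required in $H$, and the ratios of $g$ are
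removed by the conjugation with $G$.

The function $G$ is $W$-invariant, because $g(-w)=(-1)^{k-1}g(w)$. So is
$\res L$, because blocks may be permuted, or negated and reversed. In particular
the backward coefficients match too, and $\widetilde H$ is taken to $H$. The
coefficients of $\overline L$ satisfy \eqref{qp} with constants independent of
$L$. The case $L=\widetilde H$ shows that these are the constants $\chi_i$ of
$H$.
\end{proof}

\section{Existence of $H_m$}

Fix $m$. Given a denominator, and hence the spaces $K(u,p)$, we say that $\pi_m$
\emph{lifts at} $u$ if there is a holomorphic germ $p\mapsto L(p)\in K(u,p)$ at
$p=0$ with $\sigma(L(0))=\pi_m$.

\begin{lem}\label{dense}
Suppose that, for a fixed denominator, $\pi_m$ lifts at every point of a set $S$
on which no nonzero entire function of $u$ vanishes identically. Then Theorem
\ref{exist} holds for this $n$ and $m$.
\end{lem}

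\begin{proof}
Let $\mathcal R$ be the ring of quotients $F(u,p)/d(u,p)$ of holomorphic
functions with $d(u,0)\not\equiv0$. It is a discrete valuation ring with
uniformizer $p$. Choose finitely many of the equations defining $K$ which
generate all of them over $\mathcal R$, and let $E$ be their matrix. There are
invertible matrices $C,Z$ over $\mathcal R$ such that $CEZ$ is diagonal, with
entries powers of $p$ or $0$. The columns $Z_j$ of $Z$ that correspond to zero
columns of $CEZ$ are families of integrals.

For $u$ off the zero set of a nonzero entire function, $C^{\pm1}$ and $Z^{\pm1}$
are holomorphic at $(u,0)$. For such $u$, every holomorphic germ in $K(u,p)$ is a
combination of the $Z_j(u,p)$ with holomorphic coefficients. If also $u\in S$,
then $\pi_m$ lies in the span of the $\sigma(Z_j(u,0))$.

The coefficients of $\pi_m$ and of the $\sigma(Z_j)$ are quotients of entire
functions of $u$. By the assumption on $S$, a linear functional over this field
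which kills all $\sigma(Z_j)$ must kill $\pi_m$. Hence
$\pi_m=\sum_jc_j(u)\sigma(Z_j)$, and we take $H_m=\sum_jc_jZ_j$.
\end{proof}

\begin{lem}\label{base}
Theorem \ref{exist} holds for $n=(N,0,0)$.
\end{lem}

\begin{proof}
For generic $(u,p)$, conditions (i)--(iii) hold with $\eta=\ep_1$. Take the
denominator $\Theta_J^M$ of Proposition \ref{poles}. The monomials in
$D_1,\ldots,D_N$ of Theorem \ref{known}$(a)$ show that $\dim K(u,p)\ge P_N(m)$
generically, and hence everywhere. Let $u$ be generic. By Proposition
\ref{upper}, $K(u,0)$ has dimension $P_N(m)$ and contains all trigonometric
integrals of order $\le m$. Thus $K$ is a vector bundle near $(u,0)$, and $\pi_m$
lifts at $u$ by Theorem \ref{known}$(b)$. Now apply Lemma \ref{dense}.
\end{proof}

\begin{prop}\label{induct}
Fix $n_3$. If Theorem \ref{exist} holds for $(r,0,n_3)$ for all $r\ge1$, then it
holds for all $n=(n_1,n_2,n_3)$ with $n_2\ge1$.
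\end{prop}

\begin{proof}
For $H$ we use the denominator $\Theta_J^M$ of Proposition \ref{poles}. Let
$k>\max(m,2)$, and let $u_0$ be a point which satisfies \eqref{reso} and has
$1,\ep_2,b_1,\ldots,b_8$ linearly independent over $\Q$. We show that $\pi_m$
lifts at $u_0$.

Let $\widetilde H_j$ be the given families for
$\widetilde n=(n_1+kn_2,0,n_3)$. Define $\widetilde K(u,p)$ by a common
denominator of the products $\widetilde H_{\lambda_1}\widetilde H_{\lambda_2}\cdots$
with $|\lambda|\le m$. Their symbols are linearly independent, because there are
more than $m$ variables of species $1$. So $\dim\widetilde K\ge P_m(m)$
everywhere. By Proposition \ref{upper}, equality holds at $(u_0,0)$. Hence
$\widetilde K$ is a vector bundle near this point.

The symbol map is injective on $\widetilde K(u_0,0)$. So near $u_0$ it maps
$\widetilde K|_{p=0}$ isomorphically onto a subbundle of a trivial bundle of
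Laurent polynomials. This subbundle contains $\pi_m$ for generic $u$, and
therefore for all $u$ near $u_0$. We obtain a holomorphic section $L(u,p)$ of
$\widetilde K$ near $(u_0,0)$ with $\sigma(L(u,0))=\pi_m$.

Now put $u=u_0$. For all but countably many small $p$, the assumptions of
Section 5 hold, and Proposition \ref{poles} applies to $L=L(u_0,p)$. The
coefficients of $L$ are meromorphic in $(x,p)$, and no component of their polar
divisor lies in a set $p=\mathrm{const}$. So the bound on the poles holds jointly
in $(x,p)$, including $p=0$. The bounding denominator does not vanish identically
on the locus \eqref{string} at $p=0$. Hence $\overline L$ is again meromorphic in
$(x,p)$ for small $p$, with no polar component $p=\mathrm{const}$. By
Propositions \ref{spec} and \ref{poles} and the same argument, the functions
$\Theta_J^M\overline L_\mu$ are holomorphic in $(x,p)$. Thus $\overline L$ is a
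holomorphic germ in $K(u_0,p)$.

It remains to compute its symbol. Identity \eqref{bsum} holds for $L(u,0)$ with
$u$ generic, and hence at $u_0$ by continuity. On the locus \eqref{string} the
$Y_i$ inside a block are constant, and the other $Y_i$ are constant multiples of
the variables $Y$ for $H$. So the constant term of $\res L$ is obtained from
$\pi_m$ by substituting $T_y$ for every $T_i$ in the block $B$ of $y$. The
numbers $\rho_i$ $(i\in B)$ form a geometric progression of ratio $\ex(-\ep_2)$.
If $\rho_B$ is its centre, then $\ep_1=k\ep_2$ gives
\[
\sum_{i\in B}\frac{(\rho_iT_y)^{\pm m}}{2\sin\pi m\ep_1}
=\frac{(\rho_BT_y)^{\pm m}}{2\sin\pi m\ep_2}.
\]
On constant terms, conjugation with $G$ only rescales the shift operators.
Therefore $\sigma(\overline L)$ is the power sum $\pi_m$ for $n$, evaluated at
$\gamma_1T_1,\ldots,\gamma_NT_N$ with constants $\gamma_i$ independent of $m$.
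The same computation for $\widetilde H$, which is taken to $H$, shows that
$\gamma_iT_i=s_i$. So $\pi_m$ lifts at $u_0$.

The points $u_0$ are dense in the hyperplane $\ep_1=k\ep_2$, and the denominator
does not depend on $k$. An entire function which vanishes on all these
hyperplanes is zero, since $\ep_2=\ep_1/k$ accumulates at $0$. Lemma \ref{dense}
now applies.
\end{proof}

Lemma \ref{base} and Proposition \ref{induct} with $n_3=0$ prove Theorem
\ref{exist} for all $(n_1,n_2,0)$. Interchanging $\ep_2$ and $\ep_3$, we obtain
it for the operator which differs from \eqref{H} with $n=(n_1,0,n_3)$ only in
having $\kappa_{ij}=\ep_3$ for pairs of species $1$.

To return to $\kappa_{ij}=\ep_2$, put $\psi(w)=[w-\ep_2]/[w-\ep_3]$ and
\[
\Psi_i(x)=\prod_{j\le n_1,\ j\ne i}\psi(x_i+x_j)\psi(x_i-x_j)\qquad(i\le n_1).
\]
Since $\psi(w)\psi(-w-\ep_1)=1$, the operators $\Psi_i(x)T_i$ commute, and their
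inverses are $\Psi_i(-x)T_i^{-1}$. So $T_i\mapsto\Psi_iT_i$ $(i\le n_1)$ defines
a $W$-equivariant automorphism of the algebra of difference operators. It
preserves the order and takes the operator above to $H$. It changes the
multiplier and the constant term attached to $T_i$ exactly as it changes those of
$A_i$. Hence it preserves families of integrals and their symbols.

Theorem \ref{exist} therefore holds for all $(n_1,0,n_3)$. A second application
of Proposition \ref{induct} gives it for all $(n_1,n_2,n_3)$, and Theorems
\ref{comm} and \ref{typeA} follow as shown in Section 3.

\end{document}
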